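# A short proof of the $\tilde O(T^{3/4})$ regret bound for bilateral trade against budget-balanced price distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunghi, Piccinato, Castiglioni and Marchesi proved that, for valuations with bounded density, a globally budget-balanced broker with one-bit feedback can achieve regret $\tilde O(T^{3/4})$ against the best price distribution that is budget balanced in expectation. We give a short, self-contained proof. The broker samples a fixed set of prices, solves one linear program and commits to its solution. Whenever it is short of money, it posts one fixed pair of prices. The analysis uses two elementary lemmas and the Hoeffding and Azuma inequalities. It needs no bandit or online optimization algorithm.

## 1. Introduction

### The problem and the theorem

Let $T\ge2$. The seller and buyer valuations $(s_t,b_t)$, $t=1,\dots,T$, are i.i.d. with an unknown joint density on $[0,1]^2$ bounded by $\sigma$. In round $t$ the broker posts prices $(p_t,q_t)\in[0,1]^2$ and observes only the trade bit $Z_t=\mathbf 1\{s_t\le p_t,\ b_t\ge q_t\}$. Its *balance* after round $t$ is $B_t=\sum_{u\le t}(q_u-p_u)Z_u$. *Global budget balance* means $B_T\ge0$.

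The trade probability, expected profit and expected gain from trade of a pair of prices are
$$
F(p,q)=\Pr(s\le p,\ b\ge q),\qquad \pi(p,q)=(q-p)F(p,q),\qquad G(p,q)=\mathbb E\big[(b-s)\mathbf 1\{s\le p,\ b\ge q\}\big].
$$
For a distribution $\gamma$ on $[0,1]^2$, write $\pi(\gamma)$ and $G(\gamma)$ for the averages under $\gamma$. The benchmark and the regret are
$$
\mathrm{OPT}=\sup\{G(\gamma):\pi(\gamma)\ge0\},\qquad R_T=T\cdot\mathrm{OPT}-\sum_{t=1}^T G(p_t,q_t).
$$

**Theorem.** *There is an algorithm, whose only input is $T$, such that $B_t\ge0$ for every $t$ in every run, and for every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$
R_T\le C\big(\sigma+\sqrt{\ln(T/\delta)}\big)\,T^{3/4}\ln^2T ,
$$
*where $C$ is an absolute constant.*

This is the guarantee of the main theorem of [1] (Theorem 4.1), with the same assumptions, feedback and benchmark. We obtain it with a simpler algorithm and do not reanalyze the algorithm of [1]. Budget balance here holds surely and at all times, whereas [1] asserts it at time $T$ with probability $1-\delta$. The theorem in [1] leaves logarithmic factors unspecified, and we have not optimized ours.

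### Previous proofs

Bernasconi, Castiglioni, Celli and Fusco [3] introduced global budget balance, this benchmark, and the idea of financing learning by maximizing profit. The exponent $3/4$ is optimal, by a lower bound of Chen, Jin, Lu and Zhang [4].

We know two proofs of the upper bound. One is the original [1]. The other, by Lunghi, Castiglioni and Marchesi [2], is a primal–dual proof that also handles corrupted markets and gives sure budget balance. The table compares their ingredients with ours.

| Task | Proof in [1] | Proof in [2] | This proof |
|---|---|---|---|
| Compare OPT with profit | Two results imported from [3] | Imported from [3] | One inequality and one integral |
| Raise money | Exp3 on an additive–multiplicative grid | Profit-maximization algorithm of [3] | Post one fixed pair |
| Learn | Randomized surplus estimators, then UCB | Exp3-IX with a three-part estimator | Sample a fixed set of pairs |
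| Handle the profit constraint | Feasibility repair on a grid, and an optimistic LP in each round | Grid approximation, and dual gradient descent with interval regret | Solve one penalized LP |

### What is new

The contribution is the proof, which reduces the theorem to explore-then-commit. It rests on three observations.

1. A pointwise inequality bounds OPT directly by $2\ln T$ times the best profit, plus $2/T$ (Lemma 1). This replaces both the factor-two theorem and the multiplicative grid of [3].
2. The function $F$ can be recovered to within $\tilde O(\sigma/K)$ from its values on a *fixed* set of $O(K\log K)$ pairs (Lemma 2). Recovering $F$ on $\{p\le q\}$ uses only pairs with $p\le q$, which cannot lose money. So one estimator finds both a source of money and the final price distribution.
3. Charging deficits at the rate $2\ln T$ removes the constraint from the optimization. There is then no feasibility to repair and no multiplier to learn.

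Several ideas are borrowed. The formula in Lemma 2 is a piecewise-constant form of Smolyak's sparse grid [7, 8]. Castiglioni, Lunghi and Marchesi [5] showed that $F$ can be learned uniformly to accuracy $\varepsilon$ from $\tilde O(\varepsilon^{-3})$ one-bit queries. Their construction is more general and depends better on $\sigma$, but it builds a hierarchy of rectangles adaptively and does not address budget balance. Brüstle, Di Gregorio, Fusco and Leonardi [6] use a related tree decomposition for profit maximization. The rule of raising money when the balance is below $1$, and the accounting at the last such round, come from [2]. Replacing a constraint by a penalty is a classical device in optimization. No result from these papers is assumed below.

## 2. Two lemmas

Write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$. Put
$$
\lambda=2\ln T,\qquad \rho=\sup_{p\le q}\pi(p,q).
$$

**Lemma 1.** $\mathrm{OPT}\le\lambda\rho+2/T$.

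*Proof.* Since $(b-s)+(q-p)=(q-s)+(b-p)$, for every pair $(p,q)$ we have
$$
\big[(b-s)+(q-p)\big]\mathbf 1\{s\le p,\ b\ge q\}\le(q-s)^+\mathbf 1\{b\ge q\}+(b-p)^+\mathbf 1\{s\le p\}.
$$
Taking expectations and using Fubini's theorem gives
$$
G(p,q)+\pi(p,q)\le\int_0^qF(x,q)\,dx+\int_p^1F(p,y)\,dy .
$$
For $x<y$, the definition of $\rho$ gives $F(x,y)\le\min\{1,\rho/(y-x)\}$. So each integral is at most
$$
\int_0^1\min\{1,\rho/z\}\,dz\le 1/T+\rho\ln T.
$$
Now average over any $\gamma$ with $\pi(\gamma)\ge0$. $\square$

Let $m=\lceil\frac14\log_2T\rceil$, and define the *sparse grid*
$$
H=\big\{(i2^{-k},\,j2^{k-m})\in[0,1]^2:\ i,j,k\in\mathbb Z,\ 0\le k\le m\big\}.
$$
Its size satisfies $|H|\le\sum_{k=0}^m(2^k+1)(2^{m-k}+1)\le4(m+1)2^m$.

Given $(p,q)\in[0,1]^2$ and $0\le k\le m$, let $p^{(k)}$ be $p$ rounded *down* to a multiple of $2^{-k}$. Let $q^{(k)}$ be $q$ rounded *up* to a multiple of $2^{k-m}$. Set $p^{(-1)}=0$. For a function $f$ on $H$, define a function on the whole square by
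$$
Sf(p,q)=\sum_{k=0}^m\Big[f\big(p^{(k)},q^{(k)}\big)-f\big(p^{(k-1)},q^{(k)}\big)\Big].
$$
Call a pair $(p,q)$ *safe* if $p\le q$. By the direction of rounding, the value of $Sf$ at a safe pair involves only safe points of $H$.

**Lemma 2.** $0\le F-SF\le(m+2)\,\sigma\,2^{-m}$ *on* $[0,1]^2$.

*Proof.* The $k$-th term of $SF(p,q)$ is the probability that $(s,b)$ lies in $(p^{(k-1)},p^{(k)}]\times[q^{(k)},1]$. These rectangles are disjoint subsets of $(0,p]\times[q,1]$, which has probability $F(p,q)$. The part they leave uncovered consists of the $m+2$ rectangles
$$
(p^{(k-1)},p^{(k)}]\times[q,q^{(k)})\quad(0\le k\le m)\qquad\text{and}\qquad(p^{(m)},p]\times[q,1].
$$
We have $p^{(k)}-p^{(k-1)}\in\{0,2^{-k}\}$, $q^{(k)}-q<2^{k-m}$ and $p-p^{(m)}<2^{-m}$. So each uncovered rectangle has area at most $2^{-m}$, and hence probability at most $\sigma2^{-m}$. $\square$

## 3. The algorithm

The function $F$ determines $G$. Indeed, $b-s=(q-p)+(p-s)+(b-q)$, so Fubini's theorem gives the standard identity, also used in [1],
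$$
G(p,q)=(q-p)F(p,q)+\int_0^pF(x,q)\,dx+\int_q^1F(p,y)\,dy. \tag{1}
$$
Define the *penalized value* of a distribution by
$$
V(\gamma)=G(\gamma)-\lambda\,\pi(\gamma)^- .
$$
Since $V(\gamma)=G(\gamma)$ whenever $\pi(\gamma)\ge0$, we have $\sup_\gamma V(\gamma)\ge\mathrm{OPT}$.

To *probe* a point $h\in H$, post it $n=4^m$ times and record the fraction $f(h)$ of these rounds in which trade occurred. Put $\hat F=(Sf)^+$. Define $\hat\pi$, $\hat G$ and $\hat V$ by substituting $\hat F$ for $F$, using (1) for $\hat G$.

> **Algorithm** (stop after round $T$).
>
> 1. Probe the safe points of $H$. Let $a$ maximize $\hat\pi$ over all safe pairs.
> 2. Probe the other points of $H$. Let $\hat\gamma$ maximize $\hat V$ over all distributions.
> 3. Post independent draws from $\hat\gamma$.
>
> **Refill rule.** In Steps 2 and 3, if a round begins with balance below $1$, post $a$ and postpone the planned action. Refill rounds do not count toward probing.

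Step 1 has the data it needs, because $\hat F$ at a safe pair involves only safe points.

Both maxima exist and are easy to compute. Replacing $(p,q)$ by $(p^{(m)},q^{(0)})$ leaves $\hat F$ unchanged and does not decrease $q-p$, so it does not decrease $\hat\pi$. It also leaves $\hat G$ unchanged, because the first term of (1) gains exactly what the two integrals lose. Hence both maximizations can be restricted to the finite grid of mesh $2^{-m}$, where the second is a linear program.

## 4. Proof of the theorem

**Budget balance.** A safe pair never loses money. Any other pair loses at most $1$, and it is posted only when the balance is at least $1$. So $B_t\ge0$ always.

**Estimation.** Each round's valuations are independent of the past, so $f(h)$ is the mean of $n$ independent Bernoulli variables with mean $F(h)$. (If time runs out first, imagine that the missing probes are made after round $T$.) By Hoeffding's inequality and a union bound, with probability at least $1-\delta/2$,
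$$
|f(h)-F(h)|\le\eta:=\sqrt{\frac{\ln(4|H|/\delta)}{2n}}\qquad\text{for all }h\in H .
$$
Assume this event. The formula for $Sf$ involves $2(m+1)$ values of $f$, and taking the positive part cannot increase the error. So Lemma 2 gives
$$
|\hat F-F|\le\varepsilon:=(m+2)(\sigma2^{-m}+2\eta)\qquad\text{on }[0,1]^2 .
$$
Hence $|\hat\pi-\pi|\le\varepsilon$, $|\hat G-G|\le3\varepsilon$ and $|\hat V-V|\le(\lambda+3)\varepsilon$. By the choice of $a$ and $\hat\gamma$,
$$
\pi(a)\ge\rho-2\varepsilon,\qquad V(\hat\gamma)\ge\mathrm{OPT}-2(\lambda+3)\varepsilon. \tag{2}
$$

**Fluctuations.** We use the maximal Azuma–Hoeffding inequality. If adapted variables $X_t\in[-1,1]$ have conditional means $\mu_t$ given the past, then for $\Delta>0$,
$$
\Pr\Big(\max_{t\le T}\sum_{u\le t}(\mu_u-X_u)>\Delta\Big)\le e^{-\Delta^2/(2T)}.
$$
Let $\gamma_t$ be the law of $(p_t,q_t)$ given the past; it is either $\hat\gamma$ or a point mass. The variables $(q_t-p_t)Z_t$ and $G(p_t,q_t)$ have conditional means $\pi(\gamma_t)$ and $G(\gamma_t)$. Take $\Delta=\sqrt{2T\ln(4/\delta)}$. With probability at least $1-\delta/2$,
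$$
\sum_{u\le t}\pi(\gamma_u)\le B_t+\Delta\quad\text{for all }t\le T,\qquad R_T\le\Delta+\sum_{t=1}^T\big(\mathrm{OPT}-G(\gamma_t)\big). \tag{3}
$$
Thus (2) and (3) hold together with probability at least $1-\delta$. The rest of the argument is deterministic.

**Accounting.** Let $I$ be the set of refill rounds. The balance just after the last refill is below $2$. Applying the first part of (3) at that round gives
$$
|I|\,\pi(a)\le2+\Delta+\sum_{t\notin I}\pi(\gamma_t)^-. \tag{4}
$$
This also holds if $I$ is empty.

A trade at a safe pair has $s\le b$, so $G(a)\ge0$. By Lemma 1 and (2), each refill round therefore satisfies
$$
\mathrm{OPT}-G(a)\le\lambda\pi(a)+2\lambda\varepsilon+2/T .
$$
Sum this over $I$, apply (4), and substitute into the second part of (3). The terms $\lambda\pi(\gamma_t)^-$ turn $G$ into $V$ on the remaining rounds:
$$
R_T\le(\lambda+1)(\Delta+2)+2\lambda\varepsilon|I|+\sum_{t\notin I}\big(\mathrm{OPT}-V(\gamma_t)\big).
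$$
There are at most $n|H|$ probing rounds, and each contributes at most $\lambda+2$ to the sum. Every other round outside $I$ has $\gamma_t=\hat\gamma$, and contributes at most $2(\lambda+3)\varepsilon$ by (2). Hence
$$
R_T\le(\lambda+3)\big(\Delta+2+n|H|+2\varepsilon T\big).
$$
Finally, $T^{1/4}\le2^m\le2T^{1/4}$ and $n=4^m$ give
$$
n|H|\le32(m+1)T^{3/4},\qquad \varepsilon T\le(m+2)\Big(\sigma+\sqrt{2\ln(4|H|/\delta)}\Big)T^{3/4}.
$$
Since $\lambda$, $m$ and $\ln|H|$ are all $O(\ln T)$, the theorem follows. $\blacksquare$

## 5. Remarks

1. The same bound holds when regret is measured with the realized gain $(b_t-s_t)Z_t$. This variable also lies in $[-1,1]$ and has conditional mean $G(\gamma_t)$, so the proof of (3) is unchanged.

2. The first display in the proof of Lemma 1 also yields the factor-two theorem of [3], for any valuation distribution. Its right side is at most $(b-s)\big(\mathbf 1\{s\le q\le b\}+\mathbf 1\{s\le p\le b\}\big)$. Thus $G(p,q)+\pi(p,q)\le G(q,q)+G(p,p)$, and averaging gives $\mathrm{OPT}\le2\sup_pG(p,p)$.
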